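\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=magenta,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\oGr}{\widetilde{\operatorname{Gr}}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tA}{\widetilde{A}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Two-numbers and mod 2 Betti numbers]{Compact symmetric spaces whose two-number equals their total mod 2 Betti number}
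\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all compact symmetric spaces $M$ for which Takeuchi's formula $\#_2M=\dim H^{\ast}(M;\Z_2)$ holds. The spaces are not assumed to be irreducible, simply connected or semisimple.
\end{abstract}

\maketitle

\section{Introduction}
A subset $A$ of a compact, connected Riemannian symmetric space $M$ is called antipodal if the geodesic symmetry $s_x$ at each point $x\in A$ fixes $A$ pointwise, and the largest cardinality of such a set is the \textit{two-number} $\#_2M$. This invariant was introduced by Chen and Nagano \cite{chenNagano88}. It extends the $2$-rank of a compact Lie group, studied by Borel and Serre \cite{borelSerre}, and like the latter it is closely tied to cohomology modulo $2$: writing $b(M)=\dim H^{\ast}(M;\Z_2)$, Takeuchi \cite{takeuchi} proved that
\[
\#_2M=b(M)
\]
for every symmetric $R$-space. We shall be concerned with the problem of finding all compact symmetric spaces for which this formula is true. It was reported in \cite{chen00} to hold in all cases that had been examined, and Chen and Nagano made several conjectures on the relation between $\#_2M$ and the topology of $M$, see \cite[Section 13]{chen18} and \cite{amann}. Amann \cite{amann} showed that $\#_2M\leq b(M)$ always holds and that equality is a matter of equivariant formality. For simple Lie groups one can compare the known values of the two sides, and they do not always agree: for $\Spin(10)$ they are $32$ and $64$. Maximal antipodal sets of most irreducible spaces were classified in, e.g., \cite{tanakaTasaki} and \cite{yu}, but already for oriented Grassmannians their determination is a problem in extremal set theory \cite{tasaki}, and there is no table to consult for quotients of reducible spaces.

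To state the answer, let us call the simply connected spaces
\[
S^d\ (d\geq2),\quad SU(n)/SO(n),\quad SU(n),\quad SU(2n)/Sp(n),\quad Sp(n),\quad Sp(n)/U(n),\quad E_6/F_4
\]
\textit{elementary}. We view $Sp(n)/U(n)$ as $\{x\in Sp(n)\mid x^2=-1\}$, and define the \textit{height} of $S^d$, $Sp(n)$ and $Sp(n)/U(n)$ to be $d+1$, $4$ and $3$, respectively. By $\oGr_k(\R^n)$ we denote the Grassmannian of oriented $k$-planes.

\begin{theorem}\label{thm-main}
Let $M$ be a compact, connected symmetric space and $o\in M$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\#_2M=b(M)$.
\item[(b)] $\#_2M=b(M^{s_o})$, where $M^{s_o}$ is the fixed point set of $s_o$.
\item[(c)] Up to coverings of odd degree, $M$ is a Riemannian product of spaces of the following four types.
\begin{enumerate}
\item[(I)] Symmetric $R$-spaces.
\item[(II)] Spaces with torsion-free fundamental group whose universal cover is a product of a Euclidean space and of elementary spaces.
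\item[(III)] Diagonal quotients $(M_1\times\ldots\times M_r)/\{\pm1\}$, $r\geq1$, where each $M_i$ is one of $S^d$ ($d\geq 2$), $Sp(n)$, $Sp(n)/U(n)$, and the least height of a factor is attained by a sphere or by a factor with $n$ odd.
\item[(IV)] The eleven spaces
\begin{gather*}
\Spin(7),\quad \Spin(8),\quad \Spin(9),\quad G_2,\quad F_4,\quad G_2/SO(4),\quad F_4/Sp(3)Sp(1),\\
\oGr_3(\R^7),\quad \oGr_3(\R^8),\quad \oGr_4(\R^8),\quad \oGr_4(\R^9).
\end{gather*}
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (c) means that $M$ and such a product are coverings of odd degree of a common symmetric space. Section \ref{sec-prelim} contains the background on antipodal sets and coverings. Our proof does not compute either side of the formula for the spaces in which it fails. Instead we use, in Section \ref{sec-full}, that under condition (b) a largest antipodal set has to meet every component of the common fixed point set of any of its symmetries. This leads to a criterion for a local factor of $M$ to be a global one. We treat diagonal quotients in Section \ref{sec-diagonal} and irreducible spaces in Section \ref{sec-irreducible}, and in Section \ref{sec-proof} we apply the criterion to split off factors of these two kinds until a space of type (II) remains.

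\section{Preliminaries}\label{sec-prelim}
\subsection{Antipodal sets and polars}
Symmetric spaces are connected, and an irreducible space is understood to be of compact type, with irreducible universal cover. Cohomology has coefficients in $\Z_2$, and $b$ denotes the total Betti number. The symbol $\K$ stands for $\R$, $\C$ or $\HH$, and traces of matrices are real traces. We shall use the inequality of Smith and Floyd in the following form.

\begin{proposition}[{\cite[Section III.4]{bredon}}]\label{prop-smith}
If an elementary abelian $2$-group $F$ acts smoothly on a compact manifold $Y$, then $b(Y^F)\leq b(Y)$.
\end{proposition}

Antipodal sets in a compact symmetric space $M$ are finite. If $A$ is one of them, then $s_xs_ys_x=s_{s_xy}=s_y$ for $x,y\in A$, so these symmetries generate an elementary abelian $2$-group $F$. Each point of $A$ is isolated in $M^F$. Hence, as in \cite{amann}, for $o\in A$ and any subgroup $F'\subseteq F$ containing $s_o$ we have
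\begin{equation}\label{eq-chain}
|A|\leq b(M^F)\leq b(M^{F'})\leq b(M^{s_o})\leq b(M).
\end{equation}
In particular, (a) implies (b) in Theorem \ref{thm-main}. In the other direction, the points of order at most two in a maximal flat torus show that $\#_2M\geq2^{\rank M}$.

\begin{theorem}[{\cite{takeuchi}}]\label{thm-takeuchi}
Every symmetric $R$-space $M$ satisfies $\#_2M=b(M)$.
\end{theorem}

The irreducible spaces which are symmetric $R$-spaces are, omitting flat and reducible members of low dimension, the Grassmannians $\Gr_k(\K^n)$, the quadrics $Q_m=\oGr_2(\R^{m+2})$, and
\begin{gather*}
S^d,\quad \mathbb{O}P^2,\quad SO(n),\quad Sp(n),\quad SO(2n)/U(n),\quad Sp(n)/U(n),\\
\mathrm{EIII},\quad \mathrm{EVII},\quad \Gr_2(\HH^4)/\Z_2,\quad (SU(8)/Sp(4))/\Z_2.
\end{gather*}
Cartan's labels always refer to simply connected spaces. The last space in the list is a real form of $\mathrm{EVII}$, and both have $b=56$.

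The components of $M^{s_o}$, isolated points included, are the \textit{polars} of $o$. They are totally geodesic, hence compact symmetric spaces themselves. In a Lie group the polars of the identity are the conjugacy classes of elements of order at most two. We need the following entries from the classification of polars; here and below, $N^{\ast}$ denotes the quotient of $N$ by $\pm1$, a Grassmannian being regarded as a set of self-adjoint involutions and $SO(4n)/U(2n)$ as a set of complex structures.

\begin{proposition}[{\cite{chenNagano78, nagano}}]\label{prop-polars}
Each space in the following table has the polar listed next to it.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\mathrm{EI} & (Sp(4)/U(4))^{\ast} & \mathrm{EVIII} & (SO(16)/U(8))^{\ast}\\
\mathrm{EII} & (S^2\times\Gr_3(\C^6))^{\ast} & \mathrm{EIX},\ E_7 & \mathrm{EVI}\\
\mathrm{EV} & \Gr_4(\C^8)^{\ast} & E_6 & \mathrm{EII}\\
\mathrm{EVI} & \oGr_4(\R^{12}) & E_8 & \mathrm{EIX}
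\end{array}
\]
The polars of a point $x\in\mathrm{EVII}$ are $\{x\}$, $\{\tau x\}$ and two copies of $\mathrm{EIII}$ interchanged by $\tau$, where $\tau$ is the deck transformation of $\mathrm{EVII}\to\mathrm{EVII}/\Z_2$.
\end{proposition}

\subsection{Coverings of symmetric spaces}\label{subsec-coverings}
For the facts in this paragraph see \cite[Chapter VII]{helgason} and \cite[Section 8.3]{wolf}. The \textit{center} $Z(M)$ of a symmetric space $M$ is the group of isometries commuting with all transvections. It is abelian, acts freely, and $s_x\gamma=\gamma^{-1}s_x$ for $\gamma\in Z(M)$. The symmetric spaces covered by $M$ are the quotients $M/\Gamma$ by discrete subgroups of the center, and $Z(M/\Gamma)=Z(M)/\Gamma$. Every compact symmetric space is of the form
\[
(\R^a\times M_1\times\ldots\times M_r)/\Gamma,\qquad \Gamma\subseteq\R^a\times Z(M_1)\times\ldots\times Z(M_r),
\]
with $M_i$ irreducible and simply connected. For $M$ of compact type, the suitably normalized unit lattice $\Lambda$ lies between the coroot lattice and the coweight lattice of the restricted root system. It is the coroot lattice if and only if $M$ is simply connected, and $Z(M)$ is the quotient of the coweight lattice by $\Lambda$.

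For $x\in M$ and $\gamma\in Z(M)$ put
\[
C_\gamma(x)=\{z\in M\mid s_xz=\gamma z\}.
\]
If $\gamma$ has order two, this is a centrosome in the sense of \cite{chenNagano88}. Since $\gamma$ commutes with the transvections along a geodesic, $C_\gamma(x)$ consists of the midpoints of the geodesics from $x$ to $\gamma^{-1}x$. So it is not empty, and $z\in C_\gamma(x)$ is equivalent to $x\in C_{\gamma^{-1}}(z)$. If $x,y\in M$ have antipodal images in $M/\Gamma$, we define $c(x,y)\in\Gamma$ by
\[
s_xy=c(x,y)\,y.
\]
Then $c(y,x)=c(x,y)^{-1}$ and $c(x,\gamma y)=\gamma^{-2}c(x,y)$. For the two-number, the next statement is in \cite{chenNagano88}.

\begin{proposition}\label{prop-odd}
The numbers $\#_2M$, $b(M^{s_o})$ and $b(M)$ do not change under a covering $\pi:M\to M/\Gamma$ of compact symmetric spaces of odd degree.
\end{proposition}
\begin{proof}
Every element of $\Gamma$ is of the form $\gamma^2=s_{\gamma o}s_o$, hence homotopic to the identity, and the transfer gives $b(M)=b(M/\Gamma)$. As squaring is bijective on $\Gamma$, every fixed point of $s_{\pi(o)}$ has exactly one lift $y$ with $c(o,y)=1$. Thus $\pi$ maps $M^{s_o}$ homeomorphically onto the fixed point set of $s_{\pi(o)}$. If $x,y\in M^{s_o}$ have antipodal images, then applying $s_o$ to $s_xy=c(x,y)y$ shows $c(x,y)=c(x,y)^{-1}$, so $c(x,y)=1$. Hence antipodal sets through $o$ and through $\pi(o)$ correspond to each other.
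\end{proof}

\subsection{Elementary spaces}\label{subsec-elementary}
The cohomology of the elementary spaces is classical, see \cite{mimuraToda}, and \cite{araki} for $E_6/F_4$. In each case $b=2^{\rank}$, so that by \eqref{eq-chain}
\begin{equation}\label{eq-elementary}
\#_2M=b(M^{s_o})=b(M)=2^{\rank M}\qquad\text{for elementary }M.
\end{equation}
Note that all simply connected irreducible spaces with restricted root system of type $A$ are elementary.

For $n\geq3$ let $X_n(\K)\subseteq M_n(\K)\otimes_{\R}\C$ be the set of all $\sum\lambda_ap_a$, where $p_1,\ldots,p_n$ are the projections onto $n$ mutually orthogonal lines in $\K^n$ and the $\lambda_a$ are complex numbers of modulus one with product one. For $\K=\R,\C,\HH$ this is the usual model of $SU(n)/SO(n)$, $SU(n)$ and $SU(2n)/Sp(n)$. Its center is the group $\mu_n$ of $n$-th roots of unity, acting by scalars. An element whose square is a scalar has the form $\lambda\varepsilon$, where $\varepsilon$ is a self-adjoint involution of $\K^n$ and $\lambda^n=(-1)^k$, $k$ being the multiplicity of the eigenvalue $-1$ of $\varepsilon$.

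The center of $E_6/F_4$ has order three, and that of $S^d$, $Sp(n)$ and $Sp(n)/U(n)$ is $\{\pm1\}$. In all our matrix models the symmetries are given by $s_xy=xy^{-1}x$.

\section{Full antipodal sets}\label{sec-full}
We call an antipodal set $A$ in a compact symmetric space $M$ \textit{full} if $|A|=b(M^{s_o})$; the right side does not depend on $o$. Condition (b) of Theorem \ref{thm-main} says that $M$ has a full set. In this section we show that full sets are inherited by polars and by local factors, and use this to restrict the fundamental group. Whenever $M$ is written as $\tM/\Gamma$, the preimage of $A$ in $\tM$ is denoted by $\tA$.

\begin{proposition}\label{prop-full}
Let $A$ be a full set in $M=\tM/\Gamma$.
\begin{enumerate}
\item A point antipodal to all points of $A$ belongs to $A$.
\item If $N$ is a polar of a point of $A$, then $|A\cap N|=b(N)$. In particular $\#_2N=b(N)$, and $A\cap N$ is full in $N$.
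\item For $h\geq1$, $x_1,\ldots,x_h\in\tA$ and $\gamma_1,\ldots,\gamma_h\in\Gamma$, every component of $C_{\gamma_1}(x_1)\cap\ldots\cap C_{\gamma_h}(x_h)$ meets $\tA$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first three inequalities in \eqref{eq-chain} are equalities. Thus $M^F=A$, which is (1). Let $F'$ be generated by the symmetries at the points of a non-empty subset of $A$. For the union $Y$ of an $F$-orbit of components of $M^{F'}$, Proposition \ref{prop-smith} gives $|A\cap Y|\leq b(Y)$. These inequalities add up to $|A|=b(M^{F'})$, so each is an equality. In particular $Y$ contains a fixed point of $F$, and therefore is a single component. For $F'=\langle s_o\rangle$ we obtain (2).

Now let $F'$ be generated by the symmetries at the images of $x_1,\ldots,x_h$. The preimage of $M^{F'}$ is the disjoint union of the intersections in (3), taken over all $(\gamma_1,\ldots,\gamma_h)\in\Gamma^h$, and each of them is open and closed in it. A component of such an intersection hence maps onto a component of $M^{F'}$, and the latter meets $A$.
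\end{proof}

Suppose next that $M=(M'\times M'')/\Gamma$ with $M'$ and $M''$ simply connected, and put $\Gamma'=\Gamma\cap Z(M')$ and $\Gamma''=\Gamma\cap Z(M'')$. For $o=(o',o'')$ the map $x\mapsto[x,o'']$ is a totally geodesic injection of $L=M'/\Gamma'$ into $M$, because centers act freely. We call $L$ the \textit{leaf} of $M'$ through $[o]$.

\begin{proposition}\label{prop-leaf}
If $A$ is full in $M$ and $L$ is a compact leaf through a point $[o]\in A$, then $A\cap L$ is full in $L$.
\end{proposition}
\begin{proof}
A polar of $[o]$ in $L$ is the image of $C\times\{o''\}$, where $C$ is a component of $C_\gamma(o')$ for some $\gamma\in\Gamma'$. As $o''$ is an isolated fixed point of $s_{o''}$, this is a component of $C_\gamma(o)$. So every polar of $[o]$ in $L$ is a polar in $M$. Now sum the equation in Proposition \ref{prop-full}(2) over these polars.
\end{proof}

We say that a space $L$ of compact type is \textit{rigid} if for every full set $B\subseteq L$, every $o\in B$ and every $\delta\neq1$ in $Z(L)$, some component of $C_\delta(o)$ is disjoint from $\bigcap_{x\in B}C_\delta(x)$. Spaces with trivial center are rigid.

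\begin{proposition}\label{prop-split}
If $M=(M'\times M'')/\Gamma$ has a full set and the leaf $L=M'/\Gamma'$ is rigid, then $\Gamma=\Gamma'\times\Gamma''$. Thus $M=L\times M''/\Gamma''$, and both factors have full sets.
\end{proposition}
\begin{proof}
Let $A$ be full and $o\in\tA$, so that $B=A\cap L$ is full in the leaf through $[o]$. Suppose that $\gamma=(\gamma',\gamma'')\in\Gamma$ has $\gamma'\notin\Gamma'$, let $\delta$ be the class of $\gamma'$ in $Z(L)$, and choose a component $C$ of $C_\delta([o])$ as in the definition of rigidity. After multiplying $\gamma$ by an element of $\Gamma'$, we may assume $C$ to be the image of a component $C'$ of $C_{\gamma'}(o')$. Since $C_\gamma(o)=C_{\gamma'}(o')\times C_{\gamma''}(o'')$, Proposition \ref{prop-full}(3) yields $z=(z',z'')\in\tA$ with $z'\in C'$ and $c(o,z)=\gamma$.

For $x=(x',o'')\in\tA$ the element $c(x,z)\in\Gamma$ has second component $\gamma''$, so it lies in $\gamma\Gamma'$. Hence the image of $z'$ in $L$ belongs to $C_\delta(x)$ for all $x\in B$, contrary to the choice of $C$. The last assertion follows from Proposition \ref{prop-leaf}.
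\end{proof}

To verify rigidity of irreducible spaces we shall use:

\begin{proposition}\label{prop-parallel}
Let $M$ be irreducible with unit lattice $\Lambda$, $o\in M$ and $1\neq\delta\in Z(M)$. Let $C$ be the component of $C_\delta(o)$ through the midpoint of a shortest geodesic from $o$ to $\delta^{-1}o$. For every $z\in C$ the set
\[
\{x\in M\mid s_xo=o,\ s_xz=\delta z\}
\]
is contained in a compact, connected, totally geodesic submanifold $P$ with the following properties.
\begin{enumerate}
\item $P$ has the same rank and unit lattice as $M$. Its roots, with their multiplicities, are the roots of $M$ vanishing on a minuscule coweight $\varpi$ that represents $\delta^{-1}$.
\item $P$ fibers over a circle, and the fiber $P'$ is the space of compact type with these roots and unit lattice $\Lambda\cap\varpi^{\perp}$. In particular $b(P)\leq2b(P')$.
\end{enumerate}
\end{proposition}
\begin{proof}
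Let $G$ be the transvection group, $\lieg=\liek\oplus\liep$ the Cartan decomposition at $o$, and $K=\exp\liek$. The set $C_\delta(o)$ is the fixed point set of the involution $\delta^{-1}s_o$, which acts on $\lieg$ as $\Ad(s_o)$. Its tangent spaces are therefore those of the $K$-orbits, and $C$ is a single orbit. Thus $z$, too, is the midpoint of a shortest geodesic from $o$ to $\delta^{-1}o$, and there is a unique shortest vector $v\in\liep$ with $\exp(v)o=z$.

If $x$ is in the given set, then $s_xs_o$ fixes $o$ and $z$, hence $v$, and so $\Ad(s_x)v=-v$. Writing $x=go$, this means $\Ad(g^{-1})v\in\liep$. Elements of $\liep$ which are conjugate under $G$ are conjugate under $K$: for compatible orderings a closed restricted Weyl chamber lies in a closed Weyl chamber of $G$, every $K$-orbit in $\liep$ meets the former, and every $G$-orbit meets the latter exactly once. Consequently $x$ lies in $P=Z_G(v)o$.

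The centralizer $Z_G(v)$ is compact, connected and normalized by $s_o$, so $P$ is totally geodesic, with tangent space the centralizer of $v$ in $\liep$. Since $2v$ is a shortest vector in a non-zero class of coweights modulo coroots, it is conjugate to a minuscule coweight. This proves (1). The roots vanishing on a fundamental coweight span a hyperplane, so the Euclidean factor of the universal cover of $P$ is a line. Projecting to it gives the fibration in (2), and the inequality follows from the Wang sequence.
\end{proof}

\section{The case of diagonal quotients}\label{sec-diagonal}
We first show that the spaces of type (III) satisfy Takeuchi's formula, and then that the condition on the heights is forced.

\begin{proposition}\label{prop-diagonal-examples}
If $M$ is of type (III), then $\#_2M=b(M)$.
\end{proposition}
\begin{proof}
Let $\rho$ be the rank of $\tM=M_1\times\ldots\times M_r$ and $h$ the least height. The diagonal matrices in $Sp(n)$ and $Sp(n)/U(n)$ form totally geodesic submanifolds $(S^3)^n$ and $(S^2)^n$. So $\tM$ contains a totally geodesic product of $\rho$ spheres $S^{h-1}$, on each of which $-1$ acts as the antipodal map. The points $(\pm e_k,\ldots,\pm e_k)$, $1\leq k\leq h$, project to an antipodal set with $2^{\rho-1}h$ elements.

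Let $w\in H^1(M)$ classify $\tM\to M$. By the Gysin sequence and \eqref{eq-elementary}, the quotient $H^{\ast}(M)/(w)$ has dimension $b(\tM)/2=2^{\rho-1}$. If $w^h=0$, then $b(M)\leq2^{\rho-1}h$, and we are done by \eqref{eq-chain}. Since $w$ is pulled back from each $M_i^{\ast}$, it suffices to check $w^h=0$ for $r=1$.

For spheres this is clear. For $Sp(n)$ the odd maps $g\mapsto ge$, with $e$ running through a real basis of $\HH^n$, trivialize the sum of $4n$ copies of the line bundle with class $w$. So $(1+w^4)^n=1$, and $w^4=0$ for odd $n$. For $Sp(n)/U(n)$ the inclusion of the sphere $S^2$ of scalar matrices induces on $\pi_2$ the map $\pi_1U(1)\to\pi_1U(n)$, which is multiplication by $n$. For odd $n$ it therefore is an isomorphism on $H^2$. Comparing the spectral sequences of the Borel constructions for $\{\pm1\}$, we see that the generator of $H^2(Sp(n)/U(n))$ transgresses to $w^3$, as it does for $S^2$. Hence $w^3=0$ in $H^{\ast}(M)$.
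\end{proof}

The elementary spaces whose center contains an involution, necessarily $-1$, are $S^d$, $Sp(n)$, $Sp(n)/U(n)$, and $X_n(\K)$ for even $n\geq4$. To the last of these we assign the height $2$. Let us call such a space \textit{even} if it is $Sp(n)$, $Sp(n)/U(n)$ or $X_n(\K)$ with $n$ even, and call two of its points \textit{orthogonal} if $s_xy=-y$.

\begin{proposition}\label{prop-orthogonal}
Let $N$ be one of these spaces, and let $B^1,\ldots,B^h$, $h\geq1$, be full sets in $N$ such that points from different sets are always orthogonal. Then $h$ is at most the height of $N$. If $h$ is less than the height, or if $N$ is even, then there are $x^k\in B^k$ and a point $z\in N$ orthogonal to all of $x^1,\ldots,x^h$.
\end{proposition}
\begin{proof}
This is obvious for spheres. In the other cases recall that $|B^k|=2^{\rank N}$. For even $n$ we fix a diagonal matrix $\varepsilon$ with entries $\pm1$ and trace zero, and a real symmetric involution $\eta$ anticommuting with it.

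Let $N=Sp(n)$ or $Sp(n)/U(n)$. Applying an isometry we may assume that $B^1$ contains the scalar matrix $1$ or $i$, respectively. Its elements then commute, and after diagonalizing, $B^1$ consists of all diagonal matrices with entries $\pm1$ or $\pm i$. A point orthogonal to all of these commutes with every diagonal sign matrix and so is diagonal. Thus all $B^k$ lie in $(S^3)^n$ or $(S^2)^n$, where two points are orthogonal if and only if they are so in each entry. Hence $B^k=\prod_a\{\pm q^k_a\}$ with $q_a^1,\ldots,q_a^h$ orthonormal for each $a$. This bounds $h$, and provides $z$ if $h$ is less than the height. If $h$ equals the height, then after conjugation by a diagonal matrix the sets contain the scalar matrices $1,i,j,k$ or $i,j,k$. For even $n$ we take these as the points $x^k$, except that the last is replaced by $k\varepsilon$, and put $z=k\eta$.

Let $N=X_n(\K)$. In the same way we may assume that $B^1$ consists of all diagonal sign matrices of determinant one. A point orthogonal to all of these is $\sqrt{-1}$ times a self-adjoint involution commuting with $B^1$, and this involution is real diagonal because $n\geq3$. Two such points are not orthogonal, so $h\leq2$. If $h=1$, take $x^1=1$ and $z=\sqrt{-1}\,\varepsilon$. If $h=2$, then $B^2$ consists of all $2^{n-1}$ of these points, and we take $x^1=1$, $x^2=\sqrt{-1}\,\varepsilon$ and $z=\sqrt{-1}\,\eta$.
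\end{proof}

\begin{proposition}\label{prop-diagonal}
Let $M=(M_1\times\ldots\times M_r)/\Gamma$, where $r\geq2$, the $M_i$ are elementary, and $\Gamma$ is a non-trivial $2$-group projecting injectively to each $Z(M_i)$. If $M$ has a full set, then it is of type (III), with the $M_i$ as its factors, and it is rigid.
\end{proposition}
\begin{proof}
Let $A$ be full. For $o\in\tA$ call the set of points of $\tA$ which differ from $o$ at most in the $i$-th coordinate the $i$-th axis through $o$. Its projection $A_i(o)$ is full in $M_i$ by Proposition \ref{prop-leaf}. If $y$ is on an axis through $o$ and $z\in\tA$, then $c(y,z)$ and $c(o,z)$ have a common component, and by injectivity
\begin{equation}\label{eq-axis}
c(y,z)=c(o,z).
\end{equation}
We claim that
\[
B(o):=\{x\in\tA\mid c(o,x)=1\}=A_1(o)\times\ldots\times A_r(o).
\]
Indeed, for $x\in B(o)$ equation \eqref{eq-axis} shows $x_i$ to be antipodal to all of $A_i(o)$, so $x_i\in A_i(o)$ by Proposition \ref{prop-full}(1). Applied to $x$ in place of $o$, the same equation shows that the axes through $x$ lie in $B(o)$. Thus $A_i(x)\subseteq A_i(o)$, and equality holds because both sets are full. Changing one coordinate at a time proves the claim, and also that \eqref{eq-axis} holds for all $y\in B(o)$.

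The group $\Gamma$ is cyclic, and its involution is $\tau=(-1,\ldots,-1)$. Choose a maximal family $o^1,\ldots,o^h\in\tA$ with $c(o^k,o^l)=\tau$ for $k\neq l$. For each $i$ the sets $B_i^k=A_i(o^k)$ satisfy the hypothesis of Proposition \ref{prop-orthogonal}, so no factor has height less than $h$. Suppose that every factor of height $h$ is even. Applying that proposition in each factor, we find $x^k\in B(o^k)$ for which $\bigcap_kC_\tau(x^k)$ is not empty. By Proposition \ref{prop-full}(3) this intersection contains a point $z\in\tA$. Then $c(o^k,z)=c(x^k,z)=\tau$ for all $k$, which contradicts maximality. So some factor of height $h$ is a sphere or has odd $n$. It follows that $h\geq3$, that no factor is an $X_n(\K)$, and that $\Gamma=\{1,\tau\}$. Hence $M$ is of type (III).

For rigidity, let $\gamma\in\{\pm1\}^r$ represent an element $\delta\neq1$ of $Z(M)$, say $\gamma_i\neq\gamma_j$. Suppose that $z\in\prod M_i$ satisfies $s_xz\in\{\gamma z,\tau\gamma z\}$ for all $x\in\tA$. Then for each such $x$ we have $s_{x_i}z_i=z_i$ or $s_{x_j}z_j=z_j$. Since $B(o^k)$ is a product, $z_i$ is antipodal to all of $B_i^k$ or $z_j$ to all of $B^k_j$. That is, for every $k$ we have $z_i\in B_i^k$ or $z_j\in B_j^k$. But no point is orthogonal to itself, so each alternative holds for at most one $k$, whereas $h\geq3$. Thus $\bigcap_{x\in A}C_\delta(x)$ is empty.
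\end{proof}

\section{The case of irreducible spaces}\label{sec-irreducible}
We begin with the spaces of type (IV).

\begin{proposition}\label{prop-sporadic}
If $M$ is of type (IV), then $\#_2M=b(M)$.
\end{proposition}
\begin{proof}
Elementary abelian $2$-subgroups of a Lie group are antipodal sets. The group $G_2$ contains $\Z_2^3$, see \cite{borelSerre}, and has trivial center. Adjoining the centers of $\Spin(7)$ and $\Spin(8)$ we obtain $\Z_2^4\subseteq\Spin(7)$ and $\Z_2^5\subseteq\Spin(8)\subseteq\Spin(9)\subseteq F_4$. On the other hand, the fibrations over
\[
G_2/SU(3)=S^6,\quad \Spin(7)/G_2=S^7,\quad \Spin(8)/\Spin(7)=S^7,\quad \Spin(9)/\Spin(7)=S^{15}
\]
bound $b$ by $8$, $16$, $32$ and $32$ for these four groups, and $b(F_4)=32$ by \cite{borel}. This settles the five groups.

The spaces $G_2/SO(4)$, $F_4/Sp(3)Sp(1)$ and $\oGr_4(\R^n)$ are conjugacy classes of involutions in $G_2$, $F_4$ and $\Spin(n)$, the last being the class of $e_1e_2e_3e_4$. So Proposition \ref{prop-full}(2) applies to them for $n=7,8,9$. The other polars of $\Spin(n)$ are then its central elements and, for $n=9$, a sphere $S^8$. This gives $b=14$ for $\oGr_4(\R^7)\cong\oGr_3(\R^7)$, and $b=28$ for $\oGr_4(\R^8)$ and $\oGr_4(\R^9)$.

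Finally, $\oGr_3(\R^8)$ contains $\oGr_3(\R^7)$ and thus has two-number at least $14$. The algebra $H^{\ast}(\Gr_3(\R^8))/(w_1)$ is generated by $w_2$ and $w_3$. The components of degree $6$ and $7$ of $(1+w_2+w_3)^{-1}$ vanish in it, and they are $w_2^3+w_3^2$ and $w_2^2w_3$. These polynomials are coprime, so the algebra has dimension at most $(6\cdot7)/(2\cdot3)=7$. The Gysin sequence gives $b(\oGr_3(\R^8))\leq14$.
\end{proof}

\begin{proposition}\label{prop-rigid}
An irreducible space of type (I), (III) or (IV) is elementary or rigid.
\end{proposition}
\begin{proof}
The spaces in question which are not elementary and have non-trivial center are those in the first column of the table below. Each satisfies $\#_2M=b(M)$, so a full set $A$ has $b(M)$ elements. If $M$ is not rigid, Proposition \ref{prop-parallel} places such a set in a submanifold $P$, and
\begin{equation}\label{eq-levi}
b(M)=|A|\leq b(P)\leq2b(P').
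\end{equation}
The fiber $P'$ is simply connected. This is clear when $\Lambda$ is the coroot lattice. The remaining spaces, $\Gr_n(\R^{2n})$, $SO(2n)$ and $(SU(8)/Sp(4))/\Z_2$, have root system $D_n$ (with $n=3$ for the last) and $\Lambda=\Z^n$. There $\varpi$ is a half-spin coweight, and $\Lambda\cap\varpi^\perp$ is the coroot lattice of $A_{n-1}$. Deleting the node of $\varpi$ from the Dynkin diagram we find the following, where $A_k$ stands for an elementary space of rank $k$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
M & b(M) & P' & b(P')\\ \hline
\Gr_n(\C^{2n}),\ \Gr_n(\HH^{2n})\ (n\geq2),\ \Gr_n(\R^{2n})\ (n\geq3) & \binom{2n}{n} & A_{n-1} & 2^{n-1}\\
SO(4n)/U(2n)\ (n\geq2),\ SO(2n)\ (n\geq3) & 2^{2n-1} & A_{n-1} & 2^{n-1}\\
Q_m\ (m\geq4) & \geq6 & A_1 & 2\\
\mathrm{EVII},\ (SU(8)/Sp(4))/\Z_2 & 56 & A_2 & 4\\
\Spin(8),\ \oGr_4(\R^8) & 32,\ 28 & A_3 & 8\\
\Spin(7) & 16 & \Spin(5) & 4\\
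\oGr_3(\R^7) & 14 & Q_3 & 4\\
\oGr_3(\R^8) & 14 & Q_4 & 6\\
\Spin(9) & 32 & \Spin(7) & 16\\
\oGr_4(\R^9) & 28 & \oGr_3(\R^7) & 14
\end{array}
\]
All rows but the last two contradict \eqref{eq-levi}. In the last two, \eqref{eq-levi} forces $A$ to be full in $P=(\R\times P')/\Gamma$. Here the root system of $M$ is $B_4$, $\varpi=e_1$, and $\Gamma$ is infinite cyclic, generated by the class of the coroot $e_1-e_2$. Its component $-e_2$ is not in the coroot lattice of $B_3$, so $\Gamma$ projects non-trivially to $Z(P')$. Since $P'$ has just been shown to be rigid, this contradicts Proposition \ref{prop-split}.
\end{proof}

Next we exclude the quotients to which all the other cases will be reduced.

\begin{proposition}\label{prop-quotients}
The following spaces have no full set:
\begin{enumerate}
\item $\Gr_n(\K^{2n})^{\ast}$, $SO(2n)^{\ast}$ and $(SO(4n)/U(2n))^{\ast}$ for $n\geq3$;
\item $Sp(n)^{\ast}$ and $(Sp(n)/U(n))^{\ast}$ for even $n\geq4$, and $X_4(\K)/\mu_4$;
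\item $\mathrm{EVII}/\Z_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case suppose that $A$ is a full set.

(1) Let $\tA$ be its preimage in the indicated double cover and $o\in\tA$, where we may take $o=1$ in the second case. By Proposition \ref{prop-full}(3) there is $z\in\tA$ with $s_oz=-z$. In the three cases $z$ is an involution anticommuting with $o$, a complex structure, or a complex structure anticommuting with $o$.

Consider the polar $N$ consisting of all $o\varepsilon$, where $\varepsilon$ is a self-adjoint involution whose $(-1)$-eigenspace $E_\varepsilon$ is, respectively, the sum of one line from each eigenspace of $o$, a real plane, or an $o$-complex plane. Then $N$ is $\K P^{n-1}\times\K P^{n-1}$, $\Gr_2(\R^{2n})$ or $\Gr_2(\C^{2n})$. Since $n\geq3$, the trace of $\varepsilon$ is positive. So $N$ is disjoint from $-N$ and is mapped isomorphically onto a polar of the quotient, whence $|\tA\cap N|=b(N)\geq n^2$.

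For $x=o\varepsilon\in\tA\cap N$ and $y\in\tA$ we have $\varepsilon y\varepsilon=s_os_xy=\pm y$, and the sign is $+$ because $\varepsilon$ is not conjugate to $-\varepsilon$. Thus these involutions $\varepsilon$ commute with $z$ and with each other. It follows that $E_\varepsilon$ has the form $\ell\oplus z\ell$ with $\ell$ a line fixed by $o$, is a $z$-complex line, or is a quaternionic line with respect to $o$ and $z$. Two different subspaces of this kind intersect trivially, and so are orthogonal if their involutions commute. Hence $|\tA\cap N|\leq n$, a contradiction.

(2) Let $\K=\HH$ in the first case, $\K=\C$ in the second, and $n=4$ in the third. We may assume that $A$ contains the class of $1$, $i$ or $1$, respectively. This point has polars $\K P^{n-1}$ and $\Gr_{n/2}(\K^n)^{\ast}$, parametrized by the reflections $\varepsilon$ of $\K^n$ and by the self-adjoint involutions $\pm\varepsilon$ of trace zero. Their points are the classes of $\varepsilon$ in the first case and of $i\varepsilon$ in the second; in the third they are the classes of $e^{\pi\sqrt{-1}/4}\varepsilon$ and $\sqrt{-1}\,\varepsilon$. Two such points are antipodal if and only if their involutions commute or anticommute.

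A reflection has non-zero trace, so it anticommutes with no involution. The $n$ points of $A\cap\K P^{n-1}$ are therefore the reflections along an orthogonal frame, and all involutions representing points of $A\cap\Gr_{n/2}(\K^n)^{\ast}$ are diagonal in this frame. But the latter set is full in $\Gr_{n/2}(\K^n)^{\ast}$, so by Proposition \ref{prop-full}(3) two of these involutions anticommute. This is impossible.

(3) Let $o\in\tA\subseteq\mathrm{EVII}$, let $N\cong\mathrm{EIII}$ be a polar of $o$, and choose $z\in\tA$ in the component of $C_\tau(o)$ considered in Proposition \ref{prop-parallel}. Suppose that $x\in\tA\cap N$ has $s_xz=z$, and let $Y$ be the polar of $x$ through $z$. The symmetry $s_o$ lies in the isotropy group of $x$ in the transvection group, which is connected. So $\tau z=s_oz\in Y$, contrary to Proposition \ref{prop-polars}. Hence $s_xz=\tau z$ for all $x\in\tA\cap N$. As $N$ embeds as a polar of the quotient, this is an antipodal set of $b(\mathrm{EIII})=27$ points. By Proposition \ref{prop-parallel} it lies in a symmetric space $P$ with $b(P)\leq2b(E_6/F_4)=8$, which contradicts \eqref{eq-chain}.
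\end{proof}

\begin{proposition}\label{prop-irreducible}
Let $M$ be irreducible, with fundamental group a $2$-group. If $M$ has a full set, then it is elementary or of type (I), (III) or (IV).
\end{proposition}
\begin{proof}
We go through the possible universal covers $\tM$. By Proposition \ref{prop-full}(2), a space is excluded as soon as one of its polars has no full set. Note also that a covering maps polars onto polars.

Spheres and real projective spaces are of type (I), and $E_6/F_4$ has no quotient by a non-trivial $2$-group. Let $M=X_n(\K)/\mu_m$ with $m\geq2$ a power of two. The classes of $\sqrt{-1}\,\varepsilon$, with $\varepsilon$ of trace zero, form a polar $\Gr_{n/2}(\K^n)^{\ast}$. By Proposition \ref{prop-quotients} we must have $n=4$ and $m=2$. Then $M$ is $\Gr_3(\R^6)$, $SO(6)$ or $(SU(8)/Sp(4))/\Z_2$, all of type (I).

Let $\tM$ be Hermitian, a quaternionic Grassmannian, $\mathbb{O}P^2$ or $Sp(n)$. Then $\tM$ is of type (I) and its center has order at most two. The proper quotients of rank at most two are real projective spaces, $\Gr_2(\R^m)$, $SO(5)$ and $\Gr_2(\HH^4)^{\ast}$, which are of type (I). Those of higher rank are excluded by Proposition \ref{prop-quotients}, except for $Sp(n)^{\ast}$ and $(Sp(n)/U(n))^{\ast}$ with $n$ odd, which are of type (III).

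Let $\tM=\oGr_k(\R^{k+l})$ with $3\leq k\leq l$ and $l\geq4$; the case $k=l=3$ is $X_4(\R)$. For even $j$, the oriented planes which are sums of a subspace of codimension $j$ in $o$ and a $j$-dimensional subspace of $o^\perp$ form a union $N_j$ of polars of $o$, and
\[
N_2=(\oGr_2(\R^k)\times\oGr_2(\R^l))/\Z_2,
\]
where $\Z_2$ reverses both orientations. If $l\geq6$, then the leaf $Q_{l-2}$ is rigid but does not split off, so $N_2$ has no full set by Proposition \ref{prop-split}. If $k=l=5$, then both factors are $Sp(2)/U(2)$, and $N_2$ has no full set by Proposition \ref{prop-diagonal}. The remaining four spaces $\tM$ are of type (IV). The proper quotients of $\tM$ are $\Gr_k(\R^{k+l})$, of type (I), and for $k=l$ also $\Gr_k(\R^{2k})^{\ast}$, which has been excluded, and, if $k$ is even, the quotients by the two Hodge star maps. For $k=4$ the latter are isometric to $\Gr_4(\R^8)$ by triality. For $k\geq6$ the star maps carry $N_2$ to $N_{k-2}\neq N_2$, so $N_2$ is a polar of the quotient and excludes it.

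Let $\tM=\Spin(n)$, $n\geq7$. For $n\leq9$ it is of type (IV), and for $n\geq10$ it is excluded by its polar $\oGr_4(\R^n)$. Among its quotients, $SO(n)$ is of type (I), as are the half-spin groups for $n=8$, and $SO(n)^{\ast}$ has been excluded. For $n\geq12$ multiplication by a volume element carries products of four orthonormal vectors to products of $n-4\neq4$ of them. So $\oGr_4(\R^n)$ is a polar of the half-spin groups as well.

The spaces $G_2$, $F_4$, $G_2/SO(4)$ and $F_4/Sp(3)Sp(1)$ are of type (IV) and have trivial center. What is left are the spaces in the table of Proposition \ref{prop-polars}, together with $\mathrm{EV}/\Z_2$ and $E_7/\Z_2$. The listed polars of $\mathrm{EI}$, $\mathrm{EV}$, $\mathrm{EVI}$ and $\mathrm{EVIII}$ have been excluded above. That of $\mathrm{EII}$ is excluded by Proposition \ref{prop-split}, because $\Gr_3(\C^6)$ is rigid. This in turn excludes $\mathrm{EIX}$, $E_6$, $E_7$ and then $E_8$. Finally, $\Gr_4(\C^8)^{\ast}$ and $\mathrm{EVI}$ have trivial center, so they are mapped isomorphically onto polars of $\mathrm{EV}/\Z_2$ and $E_7/\Z_2$.
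\end{proof}

\section{Proof of the main theorem}\label{sec-proof}
We have seen that (a) implies (b). Suppose that (c) holds. A product of antipodal sets is antipodal, so by the K\"unneth formula, \eqref{eq-chain} and Proposition \ref{prop-odd} it is enough to prove (a) for each of the four types. Types (I), (III) and (IV) are covered by Theorem \ref{thm-takeuchi} and Propositions \ref{prop-diagonal-examples} and \ref{prop-sporadic}. If $M=(\R^a\times M')/\Gamma$ is of type (II), then the projection $\Gamma\to\R^a$ has finite kernel, hence is injective, and $M$ is a bundle over an $a$-dimensional torus with fiber $M'$. Applying the Wang sequence $a$ times and using \eqref{eq-elementary}, we obtain
\[
b(M)\leq2^ab(M')=2^{\rank M}\leq\#_2M,
\]
which proves (a).

Now suppose that (b) holds, and write $M=\tM/\Gamma$ with $\tM=\R^a\times M_1\times\ldots\times M_r$ as in Section \ref{subsec-coverings}. Decompose $\prod Z(M_i)$ as $D\times D'$, with $D$ a $2$-group and $D'$ of odd order. Both $\Gamma$ and its projection to $\R^a\times D$ have odd index in $\Gamma D'$. By Proposition \ref{prop-odd} we may therefore assume $\Gamma\subseteq\R^a\times D$. Under this assumption we show, by induction on $r$, that $M$ itself is a product of spaces of the four types. For $r=0$ it is a torus, which is of type (II).

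Each leaf $M_i/(\Gamma\cap Z(M_i))$ has a full set by Proposition \ref{prop-leaf}. If one of them is not elementary, then it is of type (I), (III) or (IV) by Proposition \ref{prop-irreducible} and rigid by Proposition \ref{prop-rigid}. Proposition \ref{prop-split} splits it off, and the induction hypothesis applies to the other factor.

So assume that all these leaves are elementary, that is, that each $M_i$ is elementary and $\Gamma\cap Z(M_i)$ is trivial. If $\Gamma$ is torsion-free, then $M$ is of type (II). Otherwise choose a minimal subset $I\subseteq\{1,\ldots,r\}$ for which $\Gamma_I=\Gamma\cap\prod_{i\in I}Z(M_i)$ is non-trivial. Then $|I|\geq2$, and by minimality $\Gamma_I$ projects injectively to $Z(M_i)$ for each $i\in I$. The leaf $(\prod_{i\in I}M_i)/\Gamma_I$ has a full set, so by Proposition \ref{prop-diagonal} it is of type (III) and rigid. Again it splits off, and the induction is complete. This proves Theorem \ref{thm-main}.

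For a compact, connected Lie group $G$ the two-number is the largest order of an elementary abelian $2$-subgroup \cite{chenNagano88}. The argument just given decomposes $\Gamma$, and hence decomposes $G$ as a group. We thus obtain:

\begin{corollary}
A compact, connected Lie group $G$ of $2$-rank $r$ satisfies $\dim H^{\ast}(G;\Z_2)=2^r$ if and only if, up to isogenies of odd degree, it is a direct product of groups of the following kinds: groups whose commutator subgroup is a direct product of groups $SU(n)$ and $Sp(n)$; the groups $(Sp(n_1)\times\ldots\times Sp(n_k))/\{\pm1\}$ with at least one $n_i$ odd; and $SO(n)$, $\Spin(7)$, $\Spin(8)$, $\Spin(9)$, $G_2$, $F_4$.
\end{corollary}

\end{document}
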